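\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{leftmargin=2.3em,label=\textnormal{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\open}{\mathsf{o}}
\newcommand{\closed}{\mathsf{c}}
\newcommand{\Wo}{W^{\open}}
\newcommand{\Wc}{W^{\closed}}
\newcommand{\To}{T_{\open}}
\newcommand{\Tc}{T_{\closed}}
\newcommand{\Cz}{\mathrm{C}_0}
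\newcommand{\sfb}{\mathsf{b}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\KKcat}{\mathfrak{KK}}
\newcommand{\Ecat}{\mathfrak{E}}
\newcommand{\Kcat}{\mathfrak{T}}
\newcommand{\Boot}{\mathcal{B}}
\newcommand{\BootE}{\mathcal{B}_{\mathrm{E}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Cone}{Cone}

\title[A short proof of the reflection equivalences]{A short proof of the reflection equivalences in ideal-related KK-theory and E-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Hashimoto's theorem that the reflection functors for C*-algebras over finite spaces, with their explicit unit and counit, form adjoint equivalences $\KKcat(\Wc)_{\loc} \simeq \KKcat(\Wo)_{\loc}$ and $\Ecat(\Wc) \simeq \Ecat(\Wo)$ that preserve the bootstrap categories. We first obtain a zigzag identity from one straight-line homotopy. We then use it to show that the unit and counit are invertible: on the only generators that need an argument, they are two integers with product $\pm 1$.
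\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kirchberg \cite{Kir} reduced the classification of a large class of non-simple nuclear C*-algebras to the classification of objects in the category $\KKcat(X)$ of ideal-related KK-theory over a space $X$. For finite $X$, Meyer and Nest \cite{MN} singled out the subcategories $\Boot(X) \subset \KKcat(X)_{\loc} \subset \KKcat(X)$. Dadarlat and Meyer \cite{DM} constructed the E-theoretic counterparts $\BootE(X) \subset \Ecat(X)$.

Hashimoto \cite{Has} discovered that different spaces can have equivalent categories. Let $\theta_j \colon K \to L_j$ be finitely many order-preserving maps between finite preordered sets. They determine two topologies on $W=K \amalg \coprod_j L_j$, giving a space $\Wc$ in which $K$ is closed and a space $\Wo$ in which $K$ is open. Hashimoto defined reflection functors $S_{\closed}^{\open}$ and $S_{\open}^{\closed}$ between the C*-algebras over these spaces, together with explicit natural transformations
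\[
\eta \colon \id \Rightarrow S_{\open}^{\closed}S_{\closed}^{\open}, \qquad
\varepsilon \colon S_{\closed}^{\open}S_{\open}^{\closed} \Rightarrow \id.
\]
We recall all these definitions in Section~\ref{sec:reflection}. Our purpose is to give a simpler proof of the main theorem of \cite{Has}, in both of its versions, for the same functors and the same $\eta$ and $\varepsilon$.

\begin{mainthm}[Hashimoto; Theorem~\ref{thm:main}]\label{thm:A}
The quadruple $(S_{\closed}^{\open},S_{\open}^{\closed},\eta,\varepsilon)$ is an adjoint equivalence $\KKcat(\Wc)_{\loc} \simeq \KKcat(\Wo)_{\loc}$ of triangulated categories with countable coproducts. It restricts to an adjoint equivalence $\Boot(\Wc) \simeq \Boot(\Wo)$.
\end{mainthm}

\begin{mainthm}[Hashimoto; Theorem~\ref{thm:main}]\label{thm:B}
In E-theory, the same quadruple is an adjoint equivalence $\Ecat(\Wc) \simeq \Ecat(\Wo)$ of triangulated categories with countable coproducts. It restricts to an adjoint equivalence $\BootE(\Wc) \simeq \BootE(\Wo)$.
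\end{mainthm}

The proof in \cite{Has} has two separate parts. To show that $\eta$ and $\varepsilon$ are invertible, it builds two $3 \times 3$ diagrams of extensions of $2$-dimensional mapping cones. Their rows need not be semi-split, so in KK-theory it also proves that exact module functors and higher-dimensional mapping cones preserve admissible extensions. To obtain a zigzag identity, it then writes five functors as $3$-dimensional mapping cones and concatenates two homotopies.

We reverse the order, so that the zigzag identity does the work of the first part. The argument has three steps.
\begin{enumerate}
\item One zigzag identity holds for every C*-algebra over $\Wo$. It comes from the single substitution
\[
(t,x,y) \longmapsto \bigl((1-\lambda)t,\ \lambda t+x_-,\ x_+,\ y\bigr), \qquad 0 \leq \lambda \leq 1,
\]
where $x_{\pm}=\max(\pm x,0)$; see Proposition~\ref{prop:zigzag}.
\item On algebras supported on $K$, the maps $\eta$ and $\varepsilon$ are invertible by inspection. On algebras supported on $L_j$, they are given by two integers, and step (1) forces the product of these integers to be $\pm 1$; see Proposition~\ref{prop:supported}.
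\item The five lemma extends invertibility from these algebras to all objects of the categories in question.
\end{enumerate}
Thus the $3 \times 3$ diagrams, the admissibility arguments and the calculus of higher-dimensional mapping cones all drop out, and the two theories are treated at once. We use no result of \cite{Has}. The external inputs are Bott periodicity and the general properties of the categories stated in Section~\ref{subsec:axioms}.

All the objects we study are Hashimoto's. Our homotopy is a one-step variant of the one in \cite[Section~5.4]{Has}, whose idea is attributed there to Katsura. Reduction to generators is a standard technique, and the generators of $\KKcat(X)_{\loc}$ come from \cite{MN}. Reflection functors go back to Bern\v{s}te\u{\i}n, Gel'fand and Ponomarev \cite{BGP}, and the two orders on $W$ to Ladkani \cite{Lad}. Dyckerhoff, Jasso and Walde \cite{DJW} extended Ladkani's equivalences to diagrams in stable $\infty$-categories, and Bunke \cite{Bun} identified an $\infty$-categorical E-theory over a finite space with a category of cosheaves. These two results suggest another route to an equivalence in E-theory. That route would still require a comparison with $\Ecat(X)$, and it does not address KK-theory or the particular $\eta$ and $\varepsilon$. We do not revisit the results of \cite{Has} on rearrangement and on filtrated K-theory.

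\section{Bivariant K-theory over finite spaces}

In this section, we fix notation and collect the formal properties that we need. All C*-algebras are separable, $\otimes$ is the maximal tensor product, and $X$ and $X'$ are finite topological spaces.

\subsection{Notation}

A \textit{C*-algebra over $X$} is a C*-algebra $A=A(X)$ with ideals $A(U)$ for the open sets $U \subset X$, such that unions correspond to closed sums and finite intersections to intersections. A $\ast$-homomorphism is \textit{equivariant} if it respects these ideals. Only the lattice of open sets matters, so $X$ need not be $T_0$.

A locally closed set $Y=U \setminus V$, with $V \subset U$ open, determines the subquotient $A(Y)=A(U)/A(V)$. This is a C*-algebra over $Y$, the \textit{restriction} of $A$. The \textit{push-forward} along a continuous map $p$ is given by $(p_*A)(Y)=A(p^{-1}(Y))$. We say that $A$ is \textit{supported on $Y$} if it is the push-forward of a C*-algebra over $Y$ along the inclusion. For $w \in X$ and a C*-algebra $N$, we write $i_wN$ for the push-forward of $N$ along $\{w\} \hookrightarrow X$.

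Put $\R_+:=[0,\infty)$, $CB:=\Cz(\R_+,B)$ and $SB:=\Cz((0,\infty),B)$. The mapping cone of an equivariant $\ast$-homomorphism $\varphi \colon A \to B$ is
\[
\Cone(\varphi):=\{(a,f) \in A \oplus CB \mid f(0)=\varphi(a)\}.
\]
It is a C*-algebra over $X$ with $\Cone(\varphi)(Y)=\Cone(A(Y) \to B(Y))$.

\subsection{Axiomatic properties}\label{subsec:axioms}

We write $\Kcat(X)$ for either $\KKcat(X)$ or $\Ecat(X)$, and simply $\Kcat$ if $X$ is a point.

\begin{fact}[{\cite[Theorem~3.7]{MN}, \cite[Theorem~2.25]{DM}}]\label{fact:universal}
Every stable, homotopy-invariant, split-exact functor from C*-algebras over $X$ to an additive category extends uniquely to an additive functor on $\KKcat(X)$. The canonical functor to $\KKcat(X)$ has these three properties. The same holds for $\Ecat(X)$ with ``half-exact'' in place of ``split-exact''.
\end{fact}

\begin{fact}[{\cite[Propositions~3.4 and~3.11]{MN}, \cite[Theorem~2.27]{DM}}]\label{fact:triangulated}
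The category $\Kcat(X)$ is triangulated, and countable direct sums are coproducts in it. Up to isomorphism, the distinguished triangles are the triangles $SB \to \Cone(\varphi) \to A \to B$. In $\Ecat(X)$, every extension of C*-algebras over $X$ yields a distinguished triangle.
\end{fact}

\begin{fact}[{\cite[Proposition~4.7, Definitions~4.8 and~4.11]{MN}, \cite[Definition~4.1]{DM}}]\label{fact:generators}
The subcategories $\KKcat(X)_{\loc}$ and $\Boot(X)$ are the localizing subcategories of $\KKcat(X)$ generated by all $i_wN$ and by all $i_w\C$, respectively. The subcategory $\BootE(X)$ consists of those $A$ for which $A(U)$ lies in the localizing subcategory of $\Ecat$ generated by $\C$ for every open $U$.
\end{fact}

\subsection{Induced functors and natural transformations}\label{subsec:induced}

Every functor below is built from restrictions, push-forwards, tensor products, finite direct sums and mapping cones. Each of these operations preserves extensions. Each also commutes canonically with tensor products, countable direct sums and mapping cones; for two mapping cones, one exchanges the cone variables. By Facts~\ref{fact:universal} and~\ref{fact:triangulated}, all our functors therefore induce triangulated functors that preserve countable coproducts. For natural transformations, we use the following folklore lemma.

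\begin{lem}\label{lem:natural}
Let $\Phi,\Psi \colon \Kcat(X) \to \Kcat(X')$ be triangulated functors. If morphisms $\xi_A \colon \Phi A \to \Psi A$ are natural for equivariant $\ast$-homomorphisms, then they are natural for all morphisms of $\Kcat(X)$.
\end{lem}

\begin{proof}
Conjugating $\Phi \oplus \Psi$ by the automorphisms $\left(\begin{smallmatrix} 1 & 0 \\ \xi_A & 1\end{smallmatrix}\right)$ gives an additive functor that sends $f \colon A \to B$ to
\[
\begin{pmatrix} \Phi f & 0 \\ \xi_B \circ \Phi f-\Psi f \circ \xi_A & \Psi f \end{pmatrix}.
\]
It agrees with $\Phi \oplus \Psi$ on $\ast$-homomorphisms, and hence everywhere by the uniqueness in Fact~\ref{fact:universal}.
\end{proof}

The natural $\ast$-homomorphisms below are assembled from inclusions of ideals, quotient maps and maps of commutative tensor factors. They commute with tensor products, in particular with $S$. By Lemma~\ref{lem:natural}, they induce morphisms of triangulated functors.

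Let $H:=(0,\infty) \times \R$. The Bott isomorphism $\sfb \in \Kcat(\Cz(H),\C)$ gives isomorphisms $\sfb_A:=\sfb \otimes \id_A \colon \Cz(H,A) \to A$. Apply Lemma~\ref{lem:natural}, in the variable $N$, to the maps $\id_N \otimes \varphi$ and to the identifications $\Phi(N \otimes A)=N \otimes \Phi A$. It shows that $\sfb_A$ is natural for $\ast$-homomorphisms $\varphi$, and that
\begin{equation}\label{eq:bott}
\Phi(\sfb_A)=\sfb_{\Phi A}
\end{equation}
for each of our functors $\Phi$, including $S$. So $\sfb$ is also a morphism of triangulated functors.

\section{Reflection functors}\label{sec:reflection}

In this section, we prove Theorems~\ref{thm:A} and~\ref{thm:B}. Sections~\ref{subsec:spaces}--\ref{subsec:unit} recall the objects that occur in their statements, and Sections~\ref{subsec:zigzag}--\ref{subsec:main} contain the three steps of the proof. We fix
\begin{itemize}
\item a finite set $J$;
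\item finite preordered sets $K$ and $L_j$, and order-preserving maps $\theta_j \colon K \to L_j$, for $j \in J$;
\item pairwise disjoint non-empty open intervals $I_j \subset \R$ for $j \in J$.
\end{itemize}

\subsection{The two spaces}\label{subsec:spaces}

The open sets of a preordered set are its upward closed subsets. On $W:=K \amalg \coprod_j L_j$, we keep the given preorders and add the following relations for $k \in K$ and $l \in L_j$:
\[
k \leq l \text{ in } \Wc \iff \theta_j(k) \leq l, \qquad
l \leq k \text{ in } \Wo \iff l \leq \theta_j(k).
\]
The subsets $K$ and $W_j:=K \amalg L_j$ are closed in $\Wc$ and open in $\Wo$. The retraction $p_j \colon W_j \to L_j$ that extends $\theta_j$ preserves both preorders.

\begin{defn}
Let $A$ be a C*-algebra over $\Wc$ or $\Wo$. Let $A_K$ be the push-forward of $A(K)$ along $K \hookrightarrow W$, and let $A_j$ be the push-forward of $A(W_j)$ along $p_j \colon W_j \to L_j \subset W$. We regard $A_K$ and $A_j$ as C*-algebras over $\Wc$ or over $\Wo$, as needed. Thus, for $U$ open in either space,
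\[
A_K(U)=A(U \cap K), \qquad A_j(U)=A(U_j), \quad \text{where } U_j:=p_j^{-1}(U \cap L_j).
\]
\end{defn}

The definition immediately gives
\begin{equation}\label{eq:rules}
(A_K)_K=A_K, \qquad (A_j)_j=A_j, \qquad (A_j)_K=0, \qquad (A_j)_{j'}=0 \quad (j' \neq j).
\end{equation}

\begin{lem}\label{lem:equivariant}
Let $A$ be a C*-algebra over $\Wc$, and let $B$ be one over $\Wo$.
\begin{enumerate}
\item The quotient maps $A \to A_K$ and $A \to A_j$ and the inclusion $B_K \to B_j$ are equivariant over $\Wc$.
\item The inclusions $B_K \to B$ and $B_j \to B$ and the quotient map $A_j \to A_K$ are equivariant over $\Wo$.
\end{enumerate}
\end{lem}

\begin{proof}
If $U$ is open in $\Wc$, then $U \cap K \subset U \cap W_j \subset U_j$, because $k \leq \theta_j(k)$. This gives (1). If $U$ is open in $\Wo$, then $U_j \subset U$, because $\theta_j(k) \leq k$. This gives (2).
\end{proof}

\subsection{The two functors}

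We abbreviate $F:=S_{\closed}^{\open}$ and $G:=S_{\open}^{\closed}$. Functions vanishing at infinity on an open subset are always extended by zero.

\begin{defn}
For $A$ over $\Wc$ and $B$ over $\Wo$, the maps of Lemma~\ref{lem:equivariant} define
\begin{align*}
FA&:=\Cone\Bigl(\bigoplus_j \Cz(I_j,A_j) \to \Cz(\R,A_K)\Bigr) && \text{over } \Wo,\\
GB&:=\Cone\Bigl(B_K \to \bigoplus_j B_j\Bigr) && \text{over } \Wc.
\end{align*}
The first arrow is a sum over $j$. It is a $\ast$-homomorphism because the $I_j$ are disjoint.
\end{defn}

By \eqref{eq:rules}, we have
\begin{align}
(FA)_K&=\Cz(H,A_K), & (FA)_j&=\Cone\bigl(\Cz(I_j,A_j) \to \Cz(\R,(A_K)_j)\bigr), \label{eq:F}\\
(GB)_K&=B_K, & (GB)_j&=\{g \in CB_j \mid g(0) \in B(K)\}. \label{eq:G}
\end{align}
The map $(FA)_K \to (FA)_j$ is the inclusion of the suspension into the mapping cone, and $(GB)_j \to (GB)_K$ is evaluation at $0$.

\subsection{The unit and the counit}\label{subsec:unit}

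We enlarge the half-plane $H$ by an edge or by a strip:
\[
H_j:=H \cup (\{0\} \times I_j), \qquad \Omega_j:=H \cup (\R \times I_j).
\]
For every C*-algebra $N$, we then have
\begin{align}
\Cz(H_j,N)&=\Cone\bigl(\Cz(I_j,N) \to \Cz(\R,N)\bigr), \label{eq:H}\\
\Cz(\Omega_j,N)&=\Cone\bigl(\Cz(I_j,CN) \to \Cz(\R,N)\bigr). \label{eq:Omega}
\end{align}
In \eqref{eq:Omega}, and in the next definition, $CN \to N$ is evaluation at $0$. At a point $(x,y) \in \Omega_j$, the mapping cone variable is $x$ if $x \geq 0$, and the variable of $CN$ is $-x$ if $x \leq 0$.

\begin{defn}\label{def:roofs}
For $A$ over $\Wc$ and $B$ over $\Wo$, put
\begin{align*}
\Tc A&:=\Cone\Bigl(\Cz(H,A) \to \bigoplus_j \Cz(H_j,A_j)\Bigr) && \text{over } \Wc,\\
\To B&:=\Cone\Bigl(\bigoplus_j \Cz(I_j,CB_j) \to \Cz(\R,B)\Bigr) && \text{over } \Wo.
\end{align*}
We define natural equivariant $\ast$-homomorphisms
\[
\Cz(H,A) \xleftarrow{\ \dot\eta\ } \Tc A \xrightarrow{\ \ddot\eta\ } GFA, \qquad
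FGB \xrightarrow{\ \ddot\varepsilon\ } \To B \xleftarrow{\ \dot\varepsilon\ } \Cz(H,B)
\]
as follows.
\begin{itemize}
\item The map $\dot\eta$ is the projection of the mapping cone, and $\dot\varepsilon$ is the inclusion of the suspension.
\item The map $\ddot\eta$ is induced by the quotient maps $\Cz(H,A) \to (FA)_K$ and $\Cz(H_j,A_j) \to (FA)_j$; see \eqref{eq:F} and \eqref{eq:H}.
\item The map $\ddot\varepsilon$ is induced by the inclusions $(GB)_j \subset CB_j$ and $(GB)_K \subset B$; see \eqref{eq:G}.
\end{itemize}
\end{defn}

The inclusion $\Cz(I_j) \to \Cz(\R)$ is a homotopy equivalence, so $\Cz(H_j,A_j)$ is zero in $\Kcat(\Wc)$ by \eqref{eq:H}. The contractible algebra $\Cz(I_j,CB_j)$ is zero in $\Kcat(\Wo)$. The mapping cone triangles of $\Tc A$ and $\To B$ now show that $\dot\eta$ and $\dot\varepsilon$ are invertible.

\begin{defn}
We define morphisms of triangulated functors on $\Kcat(\Wc)$ and $\Kcat(\Wo)$ by
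\[
\eta:=\ddot\eta \circ \dot\eta^{-1} \circ \sfb^{-1} \colon \id \Rightarrow GF, \qquad
\varepsilon:=\sfb \circ \dot\varepsilon^{-1} \circ \ddot\varepsilon \colon FG \Rightarrow \id.
\]
\end{defn}

\begin{rem}
These are the definitions of \cite[Sections~5.2, 5.3 and~5.6]{Has}, written in coordinates. There, $\rho_j \colon D_j \to D$ are the endomorphisms of $\Cz((0,1))$ induced by embeddings $h_j \colon (0,1) \to (0,1)$ with disjoint images. Identify $[0,1)$ with $\R_+$ and $D$ with $\Cz(\R)$. Let $I_j$ be the image of $h_j$, and use $h_j$ to identify $D_j$ with $\Cz(I_j)$. Then $\rho_j$ is extension by zero, and $SD=DS=\Cz(H)$. In \cite{Has}, $\Tc A$ and $\To B$ are the $2$-dimensional mapping cones of the squares
\[
\begin{tikzcd}[sep=small]
0 \ar[r] \ar[d] & DA \ar[d] \\
\bigoplus_j D_jA_j \ar[r] & \bigoplus_j DA_j
\end{tikzcd}
\qquad \text{and} \qquad
\begin{tikzcd}[sep=small]
\bigoplus_j D_jB_j \ar[r,"\id"] \ar[d] & \bigoplus_j D_jB_j \ar[d] \\
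DB \ar[r] & 0.
\end{tikzcd}
\]
Taking the mapping cones of the rows first gives the algebras and the four maps of Definition~\ref{def:roofs}.
\end{rem}

\subsection{The zigzag identity}\label{subsec:zigzag}

\begin{prop}\label{prop:zigzag}
For every C*-algebra $B$ over $\Wo$, we have $G\varepsilon_B \circ \eta_{GB}=\id_{GB}$ in $\Kcat(\Wc)$.
\end{prop}

\begin{proof}
We identify $\Cz(H,GB)$ with $G\Cz(H,B)$, so that $G\sfb_B=\sfb_{GB}$ by \eqref{eq:bott}. It therefore suffices to show that the two maps
\[
G\ddot\varepsilon_B \circ \ddot\eta_{GB},\ \ G\dot\varepsilon_B \circ \dot\eta_{GB} \colon \Tc GB \to G\To B
\]
are equivariantly homotopic.

We first describe the source. By \eqref{eq:G}, an element of $\Tc GB$ is determined by functions
\[
a \in \Cz(H,B_K), \qquad f_j \in \Cz(\R_+ \times \R_+ \times H_j,B_j) \quad (j \in J).
\]
We write $f_j(t,s,x,y)$, where $t$ is the cone variable of $\Tc$ and $s$ is that of $G$. The component of this element in $\Cz(H,GB)$ is $(a,(f_j|_{t=0})_j)$. Hence
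\begin{equation}\label{eq:boundary}
f_j(0,s,0,y)=0, \qquad f_j(0,0,x,y)=a(x,y) \quad \text{for } x>0.
\end{equation}

Next, \eqref{eq:rules} and \eqref{eq:Omega} give $(\To B)_K=\Cz(H,B_K)$ and $(\To B)_j=\Cz(\Omega_j,B_j)$. So the target $G\To B$ consists of all families
\[
a \in \Cz(H,B_K), \qquad g_j \in \Cz(\R_+ \times \Omega_j,B_j) \quad (j \in J)
\]
such that each $g_j|_{t=0}$ is $a$, extended by zero.

For $\lambda \in [0,1]$, define $h_\lambda(a,(f_j)_j):=(a,(g_j^\lambda)_j)$ by
\begin{equation}\label{eq:homotopy}
g_j^\lambda(t,x,y):=f_j\bigl((1-\lambda)t,\ \lambda t+x_-,\ x_+,\ y\bigr), \qquad x_\pm:=\max(\pm x,0).
\end{equation}
This substitution is a proper map $[0,1] \times \R_+ \times \R^2 \to \R_+^3 \times \R$, because its first three coordinates add up to $t+|x|$. The preimage of $\R_+^2 \times H_j$ is $[0,1] \times \R_+ \times \Omega_j$. Thus \eqref{eq:homotopy} defines an element of $\Cz([0,1] \times \R_+ \times \Omega_j,B_j)$. By \eqref{eq:boundary}, the value $g_j^\lambda(0,x,y)=f_j(0,x_-,x_+,y)$ is $a(x,y)$ for $x>0$ and $0$ for $x \leq 0$. So $(h_\lambda)$ is a homotopy of $\ast$-homomorphisms $\Tc GB \to G\To B$.

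In both algebras, the ideal of an open set $U \subset \Wc$ consists of the families in which $a$ takes values in $B(U \cap K)$ and the $j$-th function takes values in $B(U_j)$. Hence the homotopy is equivariant.

Finally, the endpoints are
\[
g_j^0(t,x,y)=
\begin{cases}
f_j(t,0,x,y) & (x>0),\\
f_j(t,-x,0,y) & (x \leq 0),
\end{cases}
\qquad
g_j^1(t,x,y)=
\begin{cases}
f_j(0,t,x,y) & (x>0),\\
0 & (x \leq 0).
\end{cases}
\]
The map $\ddot\eta_{GB}$ keeps the values of $f_j$ on the edge $x=0$, and elsewhere applies $(GB)_j \to (GB)_K$, which sets $s=0$. The inclusion $G\ddot\varepsilon_B$ then reads the variable $s$ on the edge as $-x$. So $h_0=G\ddot\varepsilon_B \circ \ddot\eta_{GB}$. The map $\dot\eta_{GB}$ sets the first variable of $f_j$ to $0$, and $G\dot\varepsilon_B$ extends by zero from $H$ to $\Omega_j$. So $h_1=G\dot\varepsilon_B \circ \dot\eta_{GB}$.
\end{proof}

\subsection{Invertibility on generators}

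The two topologies agree on $K$ and on each $L_j$. An algebra supported on one of these sets may therefore be regarded as lying over either space.

\begin{prop}\label{prop:supported}
If $A$ is supported on $K$ or on some $L_j$, then $\eta_A$ and $\varepsilon_A$ are invertible.
\end{prop}

\begin{proof}
If $A$ is supported on $K$, then $A(W)=A(W_j)=A(K)$. The quotient maps that define $\ddot\eta_A$ and the inclusions that define $\ddot\varepsilon_A$ are then identity maps, which settles this case.

Now fix $j$. We may assume that $L_j$ contains a point $w$. If $A$ is supported on $L_j$, then $A_j=A$, while $A_K$ and all other $A_{j'}$ vanish. Hence
\begin{align*}
FA&=\Cz(I_j) \otimes A, & \Tc A&=\Cone\bigl(\Cz(H) \to \Cz(H_j)\bigr) \otimes A,\\
GA&=\Cz((0,\infty)) \otimes A, & \To A&=\Cz(\Omega_j) \otimes A.
\end{align*}
Each of the four maps in Definition~\ref{def:roofs} is the tensor product of $\id_A$ with the $\ast$-homomorphism that underlies the same map for $i_w\C$. Consequently,
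\[
\eta_A=u \otimes \id_A, \qquad \varepsilon_A=v \otimes \id_A
\]
for classes $u \in \Kcat(\C,N)$ and $v \in \Kcat(N,\C)$ that do not depend on $A$, where $N:=\Cz((0,\infty) \times I_j)$.

By Bott periodicity, $N \simeq \C$ in $\Kcat$, and $\Kcat(\C,\C)=\Z$. So $u=mu_0$ and $v=nv_0$ with integers $m,n$ and isomorphisms $u_0,v_0$. Take $B:=i_w\C$. Both $B$ and $GB=i_wS\C$ are supported on $L_j$, so Proposition~\ref{prop:zigzag} gives
\[
\id_{GB}=mn \cdot G(v_0 \otimes \id_B) \circ (u_0 \otimes \id_{GB}).
\]
Forgetting the ideal structure, we find that $mn$ divides $1$ in $\Kcat(S\C,S\C)=\Z$. Thus $m,n \in \{\pm 1\}$, and $u$ and $v$ are invertible.
\end{proof}

\subsection{The adjoint equivalence}\label{subsec:main}

\begin{thm}\label{thm:main}
Let $\mathfrak{A}(X)$ denote any one of $\KKcat(X)_{\loc}$, $\Boot(X)$, $\Ecat(X)$ and $\BootE(X)$. Then $(F,G,\eta,\varepsilon)$ is an adjoint equivalence $\mathfrak{A}(\Wc) \simeq \mathfrak{A}(\Wo)$ of triangulated categories with countable coproducts.
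\end{thm}

\begin{proof}
The functors $A \mapsto A_K$ and $A \mapsto A_j$ send each $i_wN$ to $0$ or to some $i_{w'}N$. By Fact~\ref{fact:generators}, they preserve $\KKcat(-)_{\loc}$ and $\Boot(-)$. They also preserve $\BootE(-)$, because $A_K(U)$ and $A_j(U)$ have the form $A(V)/A(V')$ with $V' \subset V$ open. Taking suspensions, finite sums and mapping cones, we see that $F$ and $G$ restrict to functors between $\mathfrak{A}(\Wc)$ and $\mathfrak{A}(\Wo)$. They are triangulated and preserve countable coproducts by Section~\ref{subsec:induced}.

By the five lemma, the objects at which $\eta$ is invertible form a localizing subcategory of $\Kcat(\Wc)$. By Proposition~\ref{prop:supported}, it contains all algebras supported on $K$ or on some $L_j$. In KK-theory, it therefore contains every $i_wN$, and hence $\KKcat(\Wc)_{\loc}$. In E-theory, it is the whole category, because every $A$ is the middle term of an extension whose outer terms are $A(K)$ and $\bigoplus_j A(L_j)$, pushed forward to $W$. The same argument applies to $\varepsilon$ over $\Wo$.

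So $F$ and $G$ are mutually inverse equivalences, and one zigzag identity is Proposition~\ref{prop:zigzag}. For $A \in \mathfrak{A}(\Wc)$, naturality gives $GF\eta_A \circ \eta_A=\eta_{GFA} \circ \eta_A$, and hence $GF\eta_A=\eta_{GFA}$. Therefore
\[
G(\varepsilon_{FA} \circ F\eta_A)=G\varepsilon_{FA} \circ \eta_{GFA}=\id_{GFA}.
\]
Since $G$ is faithful on $\mathfrak{A}(\Wo)$, we obtain the other identity $\varepsilon_{FA} \circ F\eta_A=\id_{FA}$.
\end{proof}

\begin{rem}
The E-theoretic argument does not use the finiteness of $K$ or of the $L_j$, and the facts quoted from \cite{DM} hold for second countable spaces. So the proof also gives Theorem~\ref{thm:B} for countable $K$ and $L_j$, an extension noted in \cite[Section~5.6]{Has}.
\end{rem}

The application to trees follows as in \cite{Has}.

\begin{cor}[Hashimoto]
If the Hasse diagrams of two finite $T_0$-spaces $X$ and $X'$ are orientations of one tree, then $\mathfrak{A}(X) \simeq \mathfrak{A}(X')$ as triangulated categories with countable coproducts, for each $\mathfrak{A}$ in Theorem~\textup{\ref{thm:main}}.
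\end{cor}

\begin{proof}
By \cite[Theorem~1.2(1)]{BGP}, any two orientations of a tree are joined by finitely many steps, each of which reverses all arrows at a sink or a source $k$. For such a step, let $K:=\{k\}$, let the $L_j$ be the components of the complement of $k$, and let $\theta_j(k)$ be the neighbour of $k$ in $L_j$. The two orientations are then those of $\Wc$ and $\Wo$, so Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
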